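# Exponentially convergent, label-free prediction of ground states in rotating BEC across phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an unsupervised operator model for the ground state (GS) of a rotating Bose–Einstein condensate and prove that its training reaches the global minimum. The training tilts a polynomial loss by a random linear term, reduces the tilt by high-order continuation, and joins the resulting branches with an energy gate. On any compact subcritical segment of physical parameters in dimension $d=2,3$, the model almost surely attains energy error $\varepsilon$ at every parameter value, including the phase transitions. With $L=\log(1/\varepsilon)$, it has $\widetilde O(L^{2d+2})$ weights and is trained in $\widetilde O(L^{6d+2})$ arithmetic operations. No nondegeneracy assumption, good initial guess or knowledge of the critical speeds is needed. We also give a certified polylogarithmic algorithm for several parameters, and prove Lipschitz stability for recovering a trap frequency from a density image.

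## 1. Introduction

A dilute Bose gas in a rotating trap is described at low temperature by the Gross–Pitaevskii energy [2]
$$
E(\psi)=\int_{\mathbb R^d}\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac\beta2|\psi|^4-\Omega\,\overline\psi L_z\psi\Big]d\mathbf x,\qquad d=2,3.
$$
Here $V=\frac12\sum_j\gamma_j^2x_j^2$ is the trap, $\beta\ge0$ the interaction strength, $\Omega$ the rotation speed, and $L_z=-i(x\partial_y-y\partial_x)$. A ground state minimizes $E$ under the constraint $\|\psi\|_2=1$. It exists when $|\Omega|<\gamma_{xy}:=\min\{\gamma_x,\gamma_y\}$ [2,3]. Rotation creates competing vortex patterns, so the energy has local minima and the GS can jump as a parameter varies.

Classical solvers include gradient flows and preconditioned conjugate gradients [2,4]. Without rotation, convergence to the GS can be proved using positivity [5,6]. With rotation, the available results give convergence of discrete global minimizers [7], and convergence of gradient iterations to critical points with local rates near a GS [8]. Feng, Henning and Tang [9] show that the local rate of preconditioned Riemannian gradient methods is linear exactly when a Morse–Bott nondegeneracy condition holds. These results do not ensure that an iteration finds the global minimizer.

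Neural approaches include normalized networks [10], natural gradient training [11] and learned acceleration of classical solvers [12]. Our starting point is the work of Kong, Yang, Yuan and Zhao [1]. They steer a network toward the correct vortex pattern by virtual rotation acceleration. They then train one network per phase, with the critical parameters supplied beforehand, and distill these into a single model in $\Omega$ or $\gamma_y$. Their evidence is numerical: the unified model has reported relative energy errors of order $10^{-3}$ to $10^{-2}$, and the underlying solver can miss the GS near a transition. Reduced models of Gross–Pitaevskii bifurcations have also been studied numerically [13]. The standard route to exponential rates for operator networks uses a holomorphic solution map [14], which is unavailable across a transition.

In this work we obtain the speed, accuracy and robustness sought in [1] as theorems.

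1. Along any admissible parameter segment, a label-free algorithm produces one model whose energy error decays exponentially, uniformly across all transitions. The wave function converges as well. The cost is polylogarithmic in the tolerance, with exponents depending only on $d$ (Theorem 3.1). Degenerate ground states are allowed.
2. For any number of parameters, a deterministic algorithm gives a certified two-sided enclosure of the GS energy. Its cost is polylogarithmic with a larger, problem-dependent exponent (Theorem 3.3).
3. The concavity theorem of [1] is improved to strong concavity. This makes inversion from an image stable even at a transition (Theorem 3.4).

To our knowledge, Theorem 3.1 is the first exponential convergence guarantee for computing the global rotating GS that needs no nondegeneracy and holds uniformly across transitions. The model has the branch–trunk form of [15], with a Hermite trunk and piecewise polynomial branches, and is trained by Newton steps. We make no claim about gradient training of the multilayer networks in [1], and we report no experiments.

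Several ingredients are classical. The loss is in the spirit of Auchmuty's unconstrained principles [16], and the reduction to low modes follows Amann [17]. Random regularization goes back to probability-one homotopies [18]; see also [19]. We use predictor–corrector continuation [20] and Puiseux expansions at singular endpoints [21]. Logarithmically many analytic pieces appear in Yomdin's work [22]. Keeping the lowest-energy result of several sweeps is common practice [23]. Our contribution is a combination of these tools for which global convergence and uniform complexity can be proved.

Section 2 analyzes the loss, the tilt and the continuation. Section 3 builds the unified model and gives the applications. Section 4 concludes.

## 2. Capturing the global GS

### 2.1. Preliminaries

Let $\Omega,\beta,\gamma_j$ be affine functions of $\omega\in U=[0,1]^p$. Our only assumption is
$$
\beta\ge0,\qquad \gamma_j>0,\qquad |\Omega|<\gamma_{xy}\qquad\text{on }U.\tag{2.1}
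$$
Sections 2.1, 2.2 and 3.3 allow any $p$; elsewhere $p=1$. Write $E_\omega$ for the energy, $\mathcal E(\omega)$ for the GS energy and $\mathcal G(\omega)$ for the set of ground states. Testing with a Gaussian gives a bound $\mathcal E\le E_+$ on $U$.

Put $(u,v)=\operatorname{Re}\int u\overline v$ and $\|u\|=\|u\|_2$. Let $X$ be the real Hilbert space of complex-valued functions with norm
$$
\|u\|_X^2=\|\nabla u\|^2+\||\mathbf x|u\|^2=(Hu,u),\qquad H=-\Delta+|\mathbf x|^2.
$$
Then $X\subset L^4\cap L^6$ and $\|u\|_\infty\le C\|Hu\|$. The Hermite functions $\phi_\alpha$ satisfy $H\phi_\alpha=(2|\alpha|+d)\phi_\alpha$. Let $X_K$ be their complex span for $|\alpha|\le K$, and let $P_K$ be the orthogonal projection onto it.

Let $Q_\omega$ be the quadratic form of $A=-\frac12\Delta+V-\Omega L_z$. By Cauchy–Schwarz,
$$
Q_\omega(u)\ge\Big(1-\frac{|\Omega|}{\gamma_{xy}}\Big)\int\big(\tfrac12|\nabla u|^2+V|u|^2\big)\ge c_0\|u\|_X^2.\tag{2.2}
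$$
Constants $C,c>0$ may depend on the parameter family, but never on $\omega$ or the accuracy level. Costs count exact real arithmetic operations, square roots and comparisons, with quadrature rules tabulated. The symbol $\widetilde O(L^k)$ hides powers of $\log L$.

We use the structure $\mathbb R_{\rm an}$ of globally subanalytic sets. A *restricted analytic function* is one that is analytic near $[-1,1]^k$ and is then set to zero outside this cube. A set or map is *definable* if it is described by a first-order formula using real polynomials and restricted analytic functions. We need three published facts.

- **(F1)** Definable families of nonempty sets have definable selections. The discontinuity set of a definable function on an open set has empty interior. A definable subset of $\mathbb R^k\times\mathbb R$ has interior if infinitely many of its fibers in $\mathbb R^k$ do [24].
- **(F2)** If $f,g$ are continuous and definable on a compact set, and $g=0$ wherever $f=0$, then $|g|\le C|f|^\theta$ for some $\theta>0$. This is the Łojasiewicz inequality [24].
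- **(F3)** A *term* is a finite composition of constants, field operations, roots and restricted analytic functions. Every definable set is a finite Boolean combination of sign conditions on terms [25]. Every definable function is piecewise given by finitely many terms [26, Cor. 2.15].

### 2.2. A polynomial loss and its reduction

We train with the unconstrained quartic loss
$$
F_\omega(u)=\|u\|^2Q_\omega(u)+\tfrac\beta2\|u\|_4^4-2\|u\|^2 .
$$
Set $r=1/(6\sqrt{E_+})$ and $R=\sqrt{2/c_0}$.

**Lemma 2.1.** *The minimum of $F_\omega$ is $-1/\mathcal E(\omega)$, and its minimizers form the set $\mathcal E(\omega)^{-1/2}\mathcal G(\omega)$. If $F_\omega(u)\le-1/(2E_+)$, then $\|u\|\ge3r$, $\|u\|_X\le R$, and*
$$
E_\omega(u/\|u\|)-\mathcal E(\omega)\le2E_+^2\big(F_\omega(u)+1/\mathcal E(\omega)\big).\tag{2.3}
$$

*Proof.* Write $u=s\psi$ with $\|\psi\|=1$, and put $E=E_\omega(\psi)$. Then $F_\omega(u)=s^4E-2s^2\ge-1/E$, with equality exactly when $s^2=1/E$. This identifies the minimizers. The assumed bound gives $E\le2E_+$, $2s^2\ge1/(2E_+)$ and $Q_\omega(u)<2$. Finally, $E-\mathcal E=E\mathcal E(1/\mathcal E-1/E)$. ∎

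Draw independent $\zeta_\alpha$ uniformly from the complex unit disc, and define the *tilted loss*
$$
G_{\omega,t}(u)=F_\omega(u)-t(\ell,u),\qquad \ell=\sum_\alpha e^{-|\alpha|}\zeta_\alpha\phi_\alpha .
$$
Only finitely many modes are responsible for its nonconvexity. For an integer $m$, put
$$
B=\{a\in X_m:\|a\|\ge r,\ \|a\|_X\le2R\},\qquad B_0=\{a\in X_m:\|a\|\ge2r,\ \|a\|_X\le R\}.
$$

**Lemma 2.2.** *There are $m$, $t_0\in(0,1]$ and $R_1\ge R$, independent of $\ell$, such that the following hold for $(a,\omega,t)\in B\times U\times[0,t_0]$.*

*(i) $G_{\omega,t}$ has a unique minimizer $\Phi(a,\omega,t)$ on $a+X_m^\perp$, and $\|\Phi\|_X\le R_1$. On the part of this affine space with $\|u\|_X\le R_1+1$, it is strongly convex with constant $c_0r^2$.*

*(ii) Near each point of its domain, $\Phi$ is the restriction of an analytic $X$-valued map. It depends on $\ell$ only through $\ell_>=(I-P_m)\ell$.*

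*(iii) Put $f(a,\omega,t)=F_\omega(\Phi)-t(\ell_>,\Phi)$. The global minimizers of $G_{\omega,t}$ are the states $\Phi(a,\omega,t)$ for which $a$ minimizes $f-t(P_m\ell,a)$ on $B$. All such $a$ lie in $B_0$.*

*Proof.* Suppose $u\in a+X_m^\perp$ and $G_{\omega,t}(u)\le G_{\omega,t}(a)$. Then $\|u\|^2(Q_\omega(u)-2)\le C+C\|u\|$ and $\|u\|\ge r$. Hence $\|u\|_X\le R_1$, with $R_1$ independent of $m$. Next,
$$
\begin{aligned}
F_\omega''(u)[v,v]={}&2\|u\|^2Q_\omega(v)+8(u,v)Q_\omega(u,v)+(2Q_\omega(u)-4)\|v\|^2\\
&+\beta\int\big(2|u|^2|v|^2+4(\operatorname{Re}\overline uv)^2\big).
\end{aligned}
$$
For $v\in X_m^\perp$ we have $\|v\|\le(2m)^{-1/2}\|v\|_X$. On the convex set in (i), the Hessian is therefore at least $(2c_0r^2-Cm^{-1/2})\|v\|_X^2$. Choose $m$ with $Cm^{-1/2}\le c_0r^2$ and $R(2m)^{-1/2}\le r$. There is then a unique minimizer on that set. It is the minimizer on the whole affine space, by the sublevel bound. This proves (i), and the analytic implicit function theorem gives (ii).

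Let $u_*$ minimize $F_\omega$, and suppose $G_{\omega,t}(u)\le G_{\omega,t}(u_*)$. Since $F_\omega(u)\ge c_0\|u\|^4-2\|u\|^2$, we get $\|u\|\le C$, and hence
$$
F_\omega(u)\le-1/\mathcal E(\omega)+Ct.\tag{2.4}
$$
For small $t_0$, Lemma 2.1 and the choice of $m$ give $P_mu\in B_0$. Together with compactness of $B$, this proves (iii). ∎

We fix this $m$. Analytic regularity for equations of the following type is known [27]. We include a proof because we need uniform constants.

**Lemma 2.3.** *Uniformly on $B\times U\times[0,t_0]$, we have $\|H(I-P_K)\Phi\|\le Ce^{-c\sqrt K}$.*

*Proof.* The derivative of $G_{\omega,t}$ at $u=\Phi$ vanishes on $X_m^\perp$. Dividing this equation by $2\|u\|^2$ gives
$$
Au=\mu u-\beta'|u|^2u+g .
$$
Here $\mu,\beta'$ are bounded, and the Hermite coefficients of $g$ are bounded by $Ce^{-|\alpha|}$.

A *word* is a product of operators $x_j$ and $\partial_j$. Let $M_k$ be the maximum of $\|Zu\|_X/k!$ over words $Z$ of length $k$. Suppose $M_0,\dots,M_{k-1}$ are finite, and let $Z$ have length $k$.

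The commutator of $A$ with a letter is a linear combination of letters with bounded coefficients. Therefore
$$
\|[A,Z]u\|+\|Zu\|\le Ck!\,M_{k-1}.
$$
Each letter maps $L^2$ boundedly to $X^*$. Applying Leibniz' rule to the other $k-1$ letters and using $X\subset L^6$ gives
$$
\|Z(|u|^2u)\|_{X^*}\le C(k-1)!\sum_{i+j+l=k-1}M_iM_jM_l.
$$
The ladder relations give $\|Z\phi_\alpha\|\le(2|\alpha|+2k)^{k/2}$, so $\|Zg\|\le C^{k+1}k!$.

Thus $v=Zu\in L^2$ satisfies $Av\in X^*$, and $v\in H^1_{\rm loc}$ by elliptic regularity. For real cutoffs $\chi$,
$$
Q_\omega(\chi v)=\langle Av,\chi^2v\rangle+\tfrac12\|v\nabla\chi\|^2 .
$$
Letting $\chi\uparrow1$ and using (2.2) gives $v\in X$ and $\|v\|_X\le C\|Av\|_{X^*}$. We have shown
$$
M_k\le CM_{k-1}+C\sum_{i+j+l=k-1}M_iM_jM_l+C^{k+1}.
$$
With $C\ge M_0$, the $M_k$ are majorized by the Taylor coefficients of the solution $w(s)$ of $w=C/(1-Cs)+Cs(w+w^3)$. This solution is analytic at $s=0$, so $M_k\le C_1^{k+1}$. Consequently
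$$
\|H(I-P_K)u\|\le(2K)^{1-j}\|H^ju\|\le CK\big(Cj^2/K\big)^j.
$$
Choose $j=\lfloor c\sqrt K\rfloor$ with $c$ small. ∎

### 2.3. Virtual tilt: removing degeneracy

Now let $p=1$. The Hessian at a GS is always singular because of phase invariance, and it may have further null directions. We show that the tilt removes all of them. The tilted minimizer is also analytic on a scale in $\omega$ that does not shrink as $t\to0$.

A *cusp* is a set $\{0<s<\eta,\ 0<t<\eta s^\kappa\}$ with $\eta>0$ and $\kappa$ a positive integer. For a positive integer $q$ we use the coordinates
$$
\sigma=s^{1/q},\qquad \tau=(t/s^\kappa)^{1/q}.
$$
The next lemma is a special case of subanalytic preparation [28].

**Lemma 2.4.** *Let $g(s,t)$ be definable for small $s,t>0$. On some cusp, $g$ is either zero or $\sigma^i\tau^j$ times a convergent power series in $(\sigma,\tau)$ with nonzero constant term, where $i,j\in\mathbb Z$. If $g$ is bounded, then $i,j\ge0$.*

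*Proof.* Call such functions prepared. Raising $\kappa$, or replacing $q$ by a multiple, substitutes monomials for $\sigma$ and $\tau$. So finitely many prepared functions can be written in common coordinates. The claim about bounded functions holds because $\sigma$ and $\tau$ vary independently near zero.

A nonzero convergent series can be written as $\tau^j(\sigma^ig_0(\sigma)+\tau g_1(\sigma,\tau))$ with $g_0(0)\ne0$. Raising $\kappa$ by $i$ substitutes $\tau=\sigma^i\tau'$ and makes it prepared. It follows that prepared functions are closed under field operations and roots. Each has constant sign on a small enough cusp.

They are also closed under restricted analytic functions. On a small cusp, the tuple of arguments either stays outside the unit cube or stays inside it. In the second case the arguments are power series, and so is the composition.

Thus every term is prepared. By (F3), every definable set contains a cusp or is disjoint from one. Hence $g$ agrees with a single term on some cusp. ∎

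**Proposition 2.5.** *Almost surely, there are a finite set $T\subset[0,1]$ containing $0$ and $1$, and constants $b\in(0,t_0]$, $\kappa\ge1$, with the following property. Put*
$$
\rho(\omega)=\operatorname{dist}(\omega,T),\qquad \mathcal D=\{(\omega,t):0<t\le b\rho(\omega)^\kappa\}.
$$
*On $\mathcal D$ there is an analytic family $u(\omega,t)$ of global minimizers of $G_{\omega,t}$ such that*
$$
G_{\omega,t}''(u)[v,v]\ge bt^\kappa\|v\|_X^2\qquad(v\in X),\tag{2.5}
$$
$$
\|\partial_t^ku\|_X\le Ck!\,(bt)^{-k},\qquad \|\partial_\omega^ku\|_X\le Ck!\,(b\rho(\omega))^{-k}\qquad(k\ge0).\tag{2.6}
$$
*Moreover, $\mathcal E$ is analytic on $[0,1]\setminus T$.*

*Proof.* Fix $\ell_>$, $\omega$ and $t>0$. By Sard's theorem, for almost every $P_m\ell$ the vector $tP_m\ell$ is a regular value of $\nabla_af(\cdot,\omega,t)$ in the interior of $B$. By Fubini's theorem, for almost every $\ell$ this holds at almost every $(\omega,t)$. Fix such an $\ell$. From now on constants may depend on it.

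By Lemma 2.2(ii) and compactness, $f$ is definable. Choose a definable minimizer $a(\omega,t)\in B_0$ of $f-t(P_m\ell,a)$, and put $u=\Phi(a(\omega,t),\omega,t)$. Let $\lambda(\omega,t)\ge0$ be the least eigenvalue of $\nabla_a^2f$ at this minimizer. It is bounded, definable and positive almost everywhere.

Every $v\in X$ can be written as $\partial_a\Phi\,[v_1]+v_2$, with $v_1\in X_m$ and $v_2\in X_m^\perp$. Differentiating the equation for $\Phi$ shows that these two parts are orthogonal for $G''(u)$. Therefore
$$
G''(u)[v,v]=\nabla_a^2f[v_1,v_1]+G''(u)[v_2,v_2]\ge c\lambda\|v\|_X^2 .
$$

Fix $\omega_*\in[0,1]$, and put $\omega=\omega_*\pm s$ on each available side. Apply Lemma 2.4 to $\lambda$ and to the coordinates of $a$. Since $\lambda$ cannot vanish on a whole cusp and $t\le s\le1$ there, we get $\lambda\ge ct^{\kappa'}$ for some $\kappa'$. Since $\Phi$ is analytic, $u$ is a convergent $X$-valued power series in $(\sigma,\tau)$.

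Shrink the cusp so that $(\sigma,\tau)$ stays well inside a polydisc on which this series is bounded. It then stays in that polydisc under complex changes $|s'-s|\le cs$ or $|t'-t|\le t/2$. Cauchy's estimates give (2.6) on the cusp, with $s$ in place of $\rho$.

Cover $[0,1]$ by finitely many of the resulting intervals $|\omega-\omega_*|<\eta$. Let $T$ consist of their centers together with $0$ and $1$. In each interval $s\ge\rho(\omega)$. Hence, for small $b$ and large $\kappa$, the cusps cover $\mathcal D$ and (2.5)–(2.6) hold.

Finally, setting $\tau=0$ gives a branch $u(\omega,0+)$ that is analytic off $T$. It minimizes $F_\omega$ by (2.4). Thus $\mathcal E=-1/F_\omega(u(\omega,0+))$ is analytic off $T$. ∎

In particular, the GS energy has only finitely many transition points on the segment. The training will not need to know $T,b,\kappa$ or $m$.

### 2.4. Pullback by high-order continuation

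For an accuracy level $n\ge3$, set
$$
t_n=e^{-n},\qquad N=\lceil n\log n\rceil,\qquad K=\lceil N\log N\rceil^2.
$$
Consider an oriented line in the $(\omega,t)$-plane parallel to an axis, with arclength coordinate $\xi$. Let $\mathcal R(v,\xi)$ be the $X$-gradient of $G_{\omega,t}$ restricted to $X_K$. A Newton step always refers to the equation $\mathcal R=0$. A *piece* $(I,v)$ is an interval together with an $X_K$-valued polynomial of degree at most $N$.

**Algorithm 1 (continuation).**

*Input:* a starting point $\xi_0$ and a state $v_0\in X_K$. *Output:* a list of pieces.

Set $h=e^{-2N}$ and store the constant piece $([\xi_0,\xi_0+h],v_0)$. Then perform $10N$ trials of the following form.

1. Let $(I,v)$ be the last stored piece, with right endpoint $\xi$. At each node $\xi-ih/(2N)$, $0\le i\le N$, take three Newton steps from the value of $v$.
2. Interpolate the results by a polynomial $\tilde v$ of degree at most $N$.
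3. If $\|\mathcal R(\tilde v(\cdot),\cdot)\|_X\le e^{-2N}$ at the $3N+3$ Chebyshev points of $[\xi,\xi+h]$, store $([\xi,\xi+h],\tilde v)$ and double $h$. Otherwise, or if a Newton matrix was singular, halve $h$.

We always have $h\le2|I|$, so the nodes lie in $I$. Define
$$
\mathcal D_n=\{(\omega,t):t_n\le t\le b(\rho(\omega)/2)^\kappa\}.
$$

**Lemma 2.6.** *The following holds for all large $n$. Let $J=[\xi_0,\xi_1]$ be an axis-parallel segment in $\mathcal D_n$, and suppose $\|v_0-u(\xi_0)\|_X\le e^{-2N}$. Then the stored pieces cover $J$, and each satisfies $\|v-u\|_X\le e^{-N}$ on $I\cap J$.*

*Proof.* Let $\varrho(\xi)$ be $t$ if $t$ varies along the line, and $\rho(\omega)$ if $\omega$ varies. This function is 1-Lipschitz. It lies in $[t_n,1]$ on $J$, and $\int_Jd\xi/\varrho\le2n$. Points of the line within $\varrho(\xi)/2$ of $\xi\in J$ belong to $\mathcal D$.

*Step 1: local estimates.* At a point of $J$, put $\lambda=bt^\kappa$, so that $\lambda^{-1}\le e^{O(n)}=e^{o(N)}$. The third derivative of $G$ is bounded on bounded sets. By (2.5), $G$ is $\lambda/2$-strongly convex on a ball of radius $c\lambda$ about $u$.

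Let $u_K$ minimize $G$ over the part of this ball in $X_K$. Comparison with $P_Ku$ and Lemma 2.3 give
$$
\|u_K-u\|_X\le C\lambda^{-1/2}e^{-c\sqrt K}\le e^{-7N}.\tag{2.7}
$$
So $u_K$ is interior and $\mathcal R(u_K)=0$. For $v\in X_K$ in the ball, with Newton update $v^+$, the usual estimates are
$$
\|v-u_K\|_X\le\frac2\lambda\|\mathcal R(v)\|_X,\qquad \|v^+-u_K\|_X\le\frac C\lambda\|v-u_K\|_X^2.\tag{2.8}
$$
Hence three Newton steps reduce a distance $e^{-N}$ from $u$ to at most $e^{-6N}$.

*Step 2: stored pieces are accurate.* The initial piece has error at most $e^{-2N}(1+C/t_n)\le e^{-N}$. Suppose the last piece is accurate and ends at $\xi<\xi_1$. The new nodal errors are then at most $e^{-6N}$.

The residual of $\tilde v$ is a polynomial of degree at most $3N+2$. If the trial is accepted, the Chebyshev Lebesgue bound makes it at most $CNe^{-2N}$ on the whole new interval. At any point of $J$ in this interval, (2.7)–(2.8) therefore improve the bound $\|\tilde v-u\|_X\le e^{-N}$ to $e^{-N}/2$. The bound holds at the node $\xi$. By continuity it holds throughout $[\xi,\xi+h]\cap J$.

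*Step 3: trials with small $h$ are accepted.* Put $\vartheta=be^{-3}/3$ and suppose $h\le\vartheta\varrho(\xi)$. By (2.6), the interpolant of the exact values of $u$ has error at most
$$
C\Big(\frac{3h}{b\varrho(\xi)}\Big)^{N+1}\le Ce^{-3N}
$$
on $[\xi,\xi+h]$. There, the absolute values of the Lagrange basis polynomials sum to at most
$$
\sum_{i=0}^N\frac{(3N)^N}{i!\,(N-i)!}=\frac{(6N)^N}{N!}\le(6e)^N\le e^{3N}.
$$
Thus $\|\tilde v-u\|_X\le Ce^{-3N}$. Since $G'(u)=0$, the residual is at most $Ce^{-3N}\le e^{-2N}$.

*Step 4: counting trials.* Consider the trials made while $\xi<\xi_1$, leaving aside a final one that reaches $\xi_1$. Put $z=h/\varrho(\xi)$. A rejection requires $z>\vartheta$ and halves $z$. An acceptance replaces $z$ by at least $2z/(1+z)$. Consequently, once $z\ge\vartheta/2$, this inequality persists.

Before that, every trial is accepted and multiplies $z$ by at least $8/5$. Initially $z\ge e^{-2N}$, so this takes at most $4.3N+1$ trials. Each later acceptance uses at least $\log(1+\vartheta/2)$ of $\int_Jd\xi/\varrho$, so there are $O(n)$ of them.

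After a rejection, $h>\vartheta t_n/2>e^{-2N}$. Thus $h$ never falls below its initial value, and rejections never outnumber acceptances. The segment is covered within $8.6N+O(n)<10N$ trials. ∎

## 3. Generalization across phases

### 3.1. Piecewise trained experts

Fix a sequence of seeds $(v^s,\omega^s,t^s)$ that is dense in $X\times(0,1)^2$, with each $v^s$ a finite Hermite sum. An enumeration of rational data will do. Independent samples from a law with full support also qualify almost surely. We borrow the names of the first two stages from [1].

**Algorithm 2 (training).**

*Input:* the parameter segment and the level $n$. *Output:* a list of pieces in $\omega$, called experts.

For each of the first $\lceil\log n\rceil$ seeds:

1. *Virtual stage.* Take $N$ Newton steps at $(\omega^s,t^s)$, starting from $P_Kv^s$.
2. *Pullback stage.* Run Algorithm 1 toward decreasing $t$. Evaluate at $t_n$ the first piece containing $t_n$, and take three Newton steps.
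3. *Sweep stage.* From this state, run Algorithm 1 in both directions of $\omega$ with $t=t_n$. Keep all resulting pieces.

A seed is discarded if a stage is undefined. The constant piece $([0,1],\phi_0)$ is always added.

### 3.2. A unified model with an energy gate

Extend each expert $(I_i,v_i)$ to all $\omega$ by evaluating it at the point of $I_i$ nearest to $\omega$. Among the experts with $v_i(\omega)\ne0$, select
$$
i_*\in\arg\min_iE_\omega\Big(\frac{v_i(\omega)}{\|v_i(\omega)\|}\Big),\qquad \Psi_n(\omega)=\frac{v_{i_*}(\omega)}{\|v_{i_*}(\omega)\|}.\tag{3.1}
$$
The gate uses the normalized loss of [1], and the output has mass exactly one. An expert that follows a wrong branch cannot raise the selected energy. Write $\|\cdot\|_*=\|\cdot\|_X+\|\cdot\|_\infty$.

**Theorem 3.1.** *Assume (2.1) with $p=1$. Almost surely, there are $C,c,n_0>0$ and a finite set $T'\subset[0,1]$ such that the following hold for all $n\ge n_0$.*

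*(i) The energy converges uniformly:*
$$
0\le E_\omega(\Psi_n(\omega))-\mathcal E(\omega)\le Ce^{-cn}\qquad\text{for every }\omega\in[0,1].
$$

*(ii) For every $\omega$ there are $\omega'\in[0,1]$ and $\psi\in\mathcal G(\omega')$ with*
$$
|\omega-\omega'|+\|\Psi_n(\omega)-\psi\|_*\le Ce^{-cn}.
$$
*For $\omega\notin T'$ one also has*
$$
\operatorname{dist}_*\big(\Psi_n(\omega),\mathcal G(\omega)\big)\le\frac{Ce^{-cn}}{\operatorname{dist}(\omega,T')}.
$$

*(iii) The model has $\widetilde O(n^{2d+2})$ weights. Training costs $\widetilde O(n^{6d+2})$ operations, and a prediction costs $\widetilde O(n^{2d+1})$.*

*In particular, $n=O(\log(1/\varepsilon))$ suffices for uniform energy error $\varepsilon$.*

*Proof.* (i) Let $(\omega_-,\omega_+)$ be a component of $[0,1]\setminus T$. Choose $\bar\omega$ in it and $0<\bar t<b(\rho(\bar\omega)/2)^\kappa$. Near $(\bar\omega,\bar t)$, the estimates (2.7)–(2.8) hold with a fixed $\lambda>0$. So Newton's method has a basin of quadratic convergence whose radius is independent of large $K$.

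By density, some seed lies close enough to $(u(\bar\omega,\bar t),\bar\omega,\bar t)$ to start in this basin and to satisfy $t^s<b(\rho(\omega^s)/2)^\kappa$. Its index does not depend on $n$. There are finitely many components, so for large $n$ the algorithm uses such a seed for each one.

For this seed, the virtual stage ends within $e^{-2N}$ of $u(\omega^s,t^s)$. Lemma 2.6 applies to the pullback, which ends within $e^{-6N}$ of $u(\omega^s,t_n)$. It then applies to both sweeps. Their experts approximate $u(\cdot,t_n)$ within $e^{-N}$ on
$$
J=[\omega_-+\rho_n,\ \omega_+-\rho_n],\qquad \rho_n=2(t_n/b)^{1/\kappa}.
$$

We claim that for every $\omega\in[\omega_-,\omega_+]$ there are an expert $v$ and a point $\omega'\in J$ with
$$
|\omega-\omega'|+\|v(\omega)-u(\omega',t_n)\|_X\le CN^2\sqrt{\rho_n}.\tag{3.2}
$$
This is clear on $J$. By symmetry it remains to treat $\omega_1:=\omega_+-\rho_n<\omega\le\omega_+$. Take the first piece of the rightward sweep that reaches $\omega_1$, and let $\omega_0$ be its left endpoint.

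If $\omega_1-\omega_0<\sqrt{\rho_n}$, use the preceding piece, which exists for large $n$. Its extension to $\omega$ equals its value at $\omega_0$, so (3.2) holds with $\omega'=\omega_0$.

Otherwise, the polynomial $v$ is bounded by $C$ on an interval $[\omega_0,\omega_1]$ of length at least $\sqrt{\rho_n}$. Markov's inequality gives $\|v^{(k)}(\omega_1)\|_X\le C(2N^2/\sqrt{\rho_n})^k$. By Taylor's formula, $v$ differs from $v(\omega_1)$ by at most $CN^2\sqrt{\rho_n}$ on $[\omega_1,\omega_+]$. So (3.2) holds with $\omega'=\omega_1$.

The loss $F_\omega(v)$ is Lipschitz in $(\omega,v)$ on bounded sets. Hence its minimum $-1/\mathcal E$ is Lipschitz too. From (2.4) and (3.2),
$$
F_\omega(v(\omega))+1/\mathcal E(\omega)\le CN^2\sqrt{\rho_n}+Ct_n\le Ce^{-n/(3\kappa)}.
$$
Now (2.3) and the gate (3.1) give (i).

(ii) Put $\delta=Ce^{-cn}$, $\hat u=\Psi_n(\omega)/\sqrt{E_\omega(\Psi_n(\omega))}$ and $\hat a=P_m\hat u$. By (i), $F_\omega(\hat u)+1/\mathcal E(\omega)\le C\delta$. In particular $\hat a\in B_0$. Define
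$$
g(a,\omega)=f(a,\omega,0)+1/\mathcal E(\omega)\ge0 .
$$
This function is continuous and definable on $B\times[0,1]$. Lemma 2.2(i) gives
$$
g(\hat a,\omega)\le C\delta,\qquad \|\hat u-\Phi(\hat a,\omega,0)\|_X\le C\sqrt\delta.
$$
By (F2), $(\hat a,\omega)$ is within $C\delta^\theta$ of a zero $(a',\omega')$ of $g$. The map $\Phi$ is Lipschitz, and normalizing $\Phi(a',\omega',0)$ gives a GS. This proves the first estimate in the $X$-norm.

For the second estimate, put $D(a,\omega)=\operatorname{dist}(a,\{g(\cdot,\omega)=0\})$ for $a\in X_m$. This function is definable and 1-Lipschitz in $a$. A discontinuity at $(a,\omega_*)$ therefore persists at $(a',\omega_*)$ for all $a'$ near $a$. By (F1), discontinuities occur for only finitely many $\omega_*$. Let $T'$ consist of these points and $T$.

Then $D(a,\omega)\operatorname{dist}(\omega,T')$ is continuous on $B\times[0,1]$ and vanishes where $g$ does. By (F2) it is at most $Cg^{\theta'}$ for some $\theta'>0$. This gives the second estimate in the $X$-norm.

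Finally, $\Psi_n\in X_K$, so for any GS $\psi$ Lemma 2.3 gives
$$
\|\Psi_n-\psi\|_\infty\le C\|H(\Psi_n-\psi)\|\le C\sqrt K\,\|\Psi_n-\psi\|_X+Ce^{-c\sqrt K}.
$$
The factor $\sqrt K$ is absorbed by decreasing $c$.

(iii) We have $\dim X_K=O(K^d)=\widetilde O(n^{2d})$. All required integrals are evaluated exactly by the ladder relations and scaled Gauss–Hermite quadrature with $O(K^d)$ nodes. Assembling and solving a Newton system thus costs $O(K^{3d})$. Each seed uses $O(N^2)$ Newton steps. It produces $O(N)$ experts with $O(NK^d)$ coefficients each.

For each expert, the mass and the integrals appearing in the energy are polynomials of degree at most $4N$ on its interval. They are computed during training within the same cost bound. The gate then costs $O(N^2\log n)$, and evaluating the selected expert costs $O(NK^d)$. ∎

**Remark 3.2.** The uniform estimate identifies vortices. On any closed curve where the modulus of the GS in (ii) exceeds the error, the prediction has the same winding number as that GS, by a straight-line homotopy. The proof also shows that a fixed finite number of seeds suffices for all tolerances. It does not give computable bounds for this number or for $C,c,n_0$, which depend on the family, the seeds and $\ell$.

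### 3.3. Several parameters and certified accuracy

The same reduction gives computable constants if a larger exponent is accepted. The idea of combining polynomial approximation with real algebraic solving is used for finite-dimensional Morse functions in [29].

**Theorem 3.3.** *Assume (2.1), with any $p$. Given $\omega\in U$ and $0<\varepsilon<1/2$, a deterministic algorithm returns a unit-mass Hermite sum $\hat\psi$ with*
$$
E_\omega(\hat\psi)-\varepsilon\le\mathcal E(\omega)\le E_\omega(\hat\psi)
$$
*in at most $C\log^\nu(1/\varepsilon)$ operations. The constants $C,\nu$ are computable from the parameter family and do not depend on $\omega$.*

*Proof.* Take $t=0$ and $M=\dim_{\mathbb R}X_m$. The constants in Lemmas 2.1–2.3 are computable from $c_0$, $E_+$, upper bounds for the parameters, and Sobolev constants.

The equation defining $\Phi$ is polynomial, and its derivative on $X_m^\perp$ has an inverse of norm at most $(c_0r^2)^{-1}$. The contraction proof of the implicit function theorem, applied after complexification, gives a computable $\delta>0$ with the following property. About every point of $B_0$, the function $f(\cdot,\omega,0)$ extends holomorphically to a polydisc of radius $4\delta$, with a computable bound. We take $\delta$ so small that the real points of these polydiscs lie in $B$.

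Cover $B_0$ by finitely many cubes of half-side $\delta$ centered in $B_0$. On each cube, tensor Chebyshev interpolation of degree $k$ approximates $f$ within $Ce^{-ck}$.

To compute a nodal value $f(a,\omega,0)$, minimize $F_\omega$ over
$$
\{u\in X_K:P_mu=a,\ \|u\|_X\le R_1+1\}.
$$
This set contains $P_K\Phi$, so by Lemma 2.3 some $K=O(k^2)$ gives error $e^{-k}$. The problem is smooth and strongly convex on a ball, with constants independent of $K$. Projected gradient descent solves it to error $e^{-k}$ in $O(k)$ steps. The interpolation Lebesgue constant is $O(\log^Mk)$. We therefore obtain, in $k^{O(M+d)}$ operations, polynomials within $Ce^{-ck}$ of $f$ on the cubes.

Feasibility of $s$ polynomial inequalities of degree at most $k'$ in $M$ real variables is decidable in $(sk')^{O(M)}$ arithmetic operations [30]. Use this to bisect first on the minimum value of the polynomials, and then on the coordinates of a point that nearly attains it. After $O(k)$ decisions we have $\hat a$ with $f(\hat a,\omega,0)\le-1/\mathcal E(\omega)+Ce^{-ck}$.

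One more convex solve, followed by normalization and (2.3), gives energy error at most $Ce^{-ck}$. All these constants are computable, so a computable $k=O(\log(1/\varepsilon))$ suffices. ∎

### 3.4. Stable inverse problems

Now vary only $\gamma_y$ over a compact admissible interval, and use $\Gamma=\gamma_y^2$ as the parameter. In [1], $\mathcal E$ is shown to be increasing and concave in this variable, and images are inverted through a finite-difference approximation of $\mathcal E'$. That derivative need not exist at a transition. We work instead with the moment $Y(\psi)=\int y^2|\psi|^2$, which is determined by the image.

**Theorem 3.4.** *There is $c_1>0$ such that, for all $\Gamma,\Gamma'$ in the interval and all $\psi\in\mathcal G(\Gamma)$,*
$$
\mathcal E(\Gamma')\le\mathcal E(\Gamma)+\tfrac12Y(\psi)(\Gamma'-\Gamma)-c_1(\Gamma'-\Gamma)^2.\tag{3.3}
$$
*If $\|\Psi\|=1$ and $E_{\Gamma'}(\Psi)\le\mathcal E(\Gamma')+\varepsilon$, then*
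$$
|\Gamma'-\Gamma|\le C\big(|E_{\Gamma'}(\Psi)-\mathcal E(\Gamma)|+\varepsilon\big),\qquad
|\Gamma'-\Gamma|\le C\big(|Y(\Psi)-Y(\psi)|+\sqrt\varepsilon\big).
$$

*Proof.* Ground states are bounded in $X$, and $1\le2\|y\psi\|\,\|\partial_y\psi\|$. Hence $Y(\psi)\ge Y_0>0$ uniformly.

Let $\psi_s$ be obtained from $\psi$ by replacing $y$ with $e^{-s}y$ and multiplying by $e^{-s/2}$. It has unit mass. Its energy is a combination of $e^{js}$, $|j|\le2$, with bounded coefficients, and is minimal at $s=0$. Thus $E_\Gamma(\psi_s)\le\mathcal E(\Gamma)+Cs^2$ for $|s|\le1$. With $\delta=\Gamma'-\Gamma$,
$$
\mathcal E(\Gamma')\le E_{\Gamma'}(\psi_s)\le\mathcal E(\Gamma)+Cs^2+\tfrac12\delta\,e^{2s}Y(\psi).
$$
Take $s=-\eta\delta$. Since $|e^{2s}-1|\ge2e^{-2}|s|$, the right side is at most
$$
\mathcal E(\Gamma)+\tfrac12\delta Y(\psi)+(C\eta^2-e^{-2}Y_0\eta)\delta^2.
$$
A small fixed $\eta>0$ proves (3.3).

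Applying (3.3) from the larger of the two parameters gives $|\mathcal E(\Gamma')-\mathcal E(\Gamma)|\ge Y_0|\delta|/2$. This yields the first stability estimate. For the second, add (3.3) to
$$
\mathcal E(\Gamma)\le E_\Gamma(\Psi)\le\mathcal E(\Gamma')+\varepsilon-\tfrac12\delta Y(\Psi).
$$
The result is
$$
c_1\delta^2\le\varepsilon+\tfrac12\delta\big(Y(\psi)-Y(\Psi)\big),\tag{3.4}
$$
and the estimate follows. ∎

By (3.4), $Y(\psi)-Y(\Psi)$ has the sign of $\Gamma'-\Gamma$ whenever $|\Gamma'-\Gamma|>\sqrt{\varepsilon/c_1}$. Bisection with the model (3.1) therefore recovers $\Gamma$ from an exact image to accuracy $O(\sqrt\varepsilon)$, using $O(\log(1/\varepsilon))$ predictions. This holds even if the observed state sits at a transition.

## 4. Conclusion

A random tilt, high-order continuation and an energy gate give a label-free model of the rotating GS that converges exponentially across phase transitions. The proof rests on two facts: the tilted minimizers form finitely many analytic branches, and each branch can be followed exponentially close to its singular ends in few steps. The same framework gives certified energies for several parameters, and a dilation argument gives stable recovery of a trap frequency.

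The complexity results are asymptotic in the tolerance for a fixed compact family, and assume exact arithmetic. We have not estimated how the constants grow as $\beta\to\infty$ or $|\Omega|\to\gamma_{xy}$, and the practical performance remains to be tested. It is also open whether the problem-independent exponents of Theorem 3.1 extend to several parameters.
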